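\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\NCM}{\mathrm{NCM}}
\newcommand{\NCC}{\mathrm{NCC}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\TRI}{\mathrm{TRI}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Syt}{\mathbf{Syt}}
\newcommand{\Tri}{\mathbf{Tri}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\twist}{twist}

\title[Catalan cyclic sieving by marking]{Refined Catalan cyclic sieving\\
by marking a region or a chord}
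\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexandersson, Linusson, Potka and
Uhlin on cyclic sieving for non-crossing matchings with a fixed number of
short edges, or equivalently for two-row standard Young tableaux with a fixed
number of cyclic descents. Marking a region or a chord turns a matching into a
binary word, and one cancellation between the two kinds of marks yields the
whole theorem. We also shorten the proofs of their results on twisted rotation
and on triangulations with a fixed number of ears.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our starting point is the expression
\[
\binom{2n}{n}-\binom{2n}{n+1}
\]
for the Catalan numbers. A non-crossing perfect matching of $2n$ points on a
circle has $n$ chords, which cut the disc into $n+1$ regions. The first term
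counts matchings with a marked region, and the second counts matchings with a
marked chord. In the difference, each matching is therefore counted once.
We show that this way of counting is compatible with rotation and with short
edges, and use it to prove cyclic sieving.

\begin{definition}[Cyclic sieving, \cite{RSW}]
Suppose that a cyclic group $C$ acts on a finite set $X$, and write $X^g$ for
the set of points fixed by $g$. Given $f\in\mathbb Z[q]$, the triple $(X,C,f)$
exhibits the \emph{cyclic sieving phenomenon} (CSP) if $|X^g|=f(\xi)$ whenever
$g\in C$ and the root of unity $\xi$ have the same order.
\end{definition}

Rotation of non-crossing matchings exhibits the CSP with the $q$-Catalan number
$\Cat(n;q)$. This goes back to White and Heitsch, see \cite[\S8]{Rhoades} and
\cite{PPR}. Alexandersson, Linusson, Potka and Uhlin \cite{ALPU} refined it by
the number of short edges. They evaluate their polynomial at roots of unity and
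count the symmetric matchings case by case, finishing one case by computer
algebra. Bousquet-M\'elou and Krattenthaler \cite[\S\S4--5]{BK} proved the
refinement again in the language of plane trees. They cut a symmetric tree at
its center and enumerate the pieces, with separate arguments for the values of
the polynomial and for the non-negativity of its coefficients.

\subsection{Overview of the results}

Let $\NCM_{\mathrm{sh}}(n,k)$ be the set of non-crossing perfect matchings on
$2n$ points with $k$ short edges, and let $\SYT_{\mathrm{cdes}}(n^2,k)$ be the
set of standard Young tableaux of shape $(n,n)$ with $k$ cyclic descents.
Rotation $\rot_{2n}$ acts on the former and promotion $\partial_{2n}$ on the
latter. Our aim is a new proof of the following.

\begin{theorem}[{\cite[Thm.~3 and \S4.2]{ALPU}}]\label{thm:main}
For $n,k\ge2$, put
\[
\Syt(n,k;q)\coloneqq\frac{q^{k(k-2)}(1+q^n)}{[n+1]}\qb{n+1}{k}\qb{n-2}{k-2}.
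\]
\begin{enumerate}
\item[(a)] $\Syt(n,k;q)$ is the sum of $q^{\maj(T)-n}$ over
$T\in\SYT_{\mathrm{cdes}}(n^2,k)$, and it lies in $\mathbb N[q]$.
\item[(b)] $\sum_{k\ge2}\Syt(n,k;q)=\Cat(n;q)$.
\item[(c)] The CSP holds for both
\[
\bigl(\NCM_{\mathrm{sh}}(n,k),\langle\rot_{2n}\rangle,\Syt(n,k;q)\bigr)
\quad\text{and}\quad
\bigl(\SYT_{\mathrm{cdes}}(n^2,k),\langle\partial_{2n}\rangle,\Syt(n,k;q)\bigr).
\]
\end{enumerate}
\end{theorem}

The complete proof is in Sections~\ref{sec:prelim} and~\ref{sec:short}. All
three parts come from one identity, Proposition~\ref{prop:key}, which expresses
matchings as a difference of two sets of binary words. We never enumerate
symmetric matchings or evaluate $\Syt(n,k;q)$ at roots of unity case by case,
and we need no formula for the Narayana numbers.

The last two sections are supplements, covering the other three theorems
highlighted in \cite[\S1.1]{ALPU}. In Section~\ref{sec:twist}, the same marking
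gives both theorems on twisted rotation and answers a question from
\cite[\S6.3]{ALPU}. Section~\ref{sec:ears} treats ears of triangulations by a
separate argument. In these supplements we do not discuss the signs of the
coefficients.

Several ingredients are old. Encoding a matching by a word is the usual
matching of parentheses \cite{GK}, and a cyclic version is used for symmetric
matchings in \cite[App.~B]{ALPU}. Subtracting marked edges from marked vertices
of a tree, here the tree dual to the matching, is Otter's idea \cite{Otter};
Lemma~\ref{lem:center} is the corresponding Lefschetz formula.
The CSP in Lemma~\ref{lem:words} is the two-letter case of a theorem of Ahlbach
and Swanson \cite{AS}, and its formula appears for $a=b$ in
\cite[\S6.2]{ALPU}. We prove that lemma directly, by the standard encoding of a
lattice path by its turns \cite{Kratt}. What we add is the cancellation of each
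short edge against the region that it cuts off.

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$q$}{q}-analogs}

We write $[j]\coloneqq(1-q^j)/(1-q)$ and $[j]!\coloneqq[1][2]\dotsm[j]$. The
$q$-binomial coefficient $\qb{a}{k}$ is $[a]!/([k]!\,[a-k]!)$ for
$0\le k\le a$ and zero otherwise, and
$\Cat(n;q)\coloneqq\qb{2n}{n}/[n+1]$. By the $q$-binomial theorem,
\begin{equation}\label{eq:subsets}
\sum_{X\subseteq\{1,\dots,a\},\ |X|=k}q^{\sum_{x\in X}x}
=q^{\binom{k+1}{2}}\qb{a}{k}.
\end{equation}
Let $\xi$ be a root of unity of order $m$. If $m\mid N$, then $[N]/[k]$ takes
the value $N/k$ at $\xi$ when $m\mid k$, and the value $0$ otherwise. The
\emph{$q$-Lucas theorem}, see \cite{Sagan}, says that for $0\le a_0,k_0<m$,
\[
\qb{a_1m+a_0}{k_1m+k_0}_{q=\xi}=\binom{a_1}{k_1}\qb{a_0}{k_0}_{q=\xi}.
\]

\subsection{Binary words}

Let $\BW(N,a)$ be the set of binary words of length $N$ with $a$ ones. We place
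the letters clockwise at the vertices of a regular $N$-gon, so that rotations
act on words, and we read indices modulo $N$. The set of \emph{cyclic descents}
of $w$ is
\[
\cDes(w)\coloneqq\{1\le i\le N: w_iw_{i+1}=10\}.
\]
For $S\subseteq\{1,\dots,N\}$, let $\maj(S)$ be the sum of the elements of
$S\setminus\{N\}$. Then $\maj(w)\coloneqq\maj(\cDes(w))$ is the usual major
index. By MacMahon's classical formula, its generating function on $\BW(N,a)$
is $\qb{N}{a}$.

\begin{lemma}\label{lem:words}
Let $a,b,k\ge1$. The words in $\BW(a+b,a)$ with $k$ cyclic descents have major
index generating function
\[
W_k(a,b;q)\coloneqq q^{k(k-1)}\frac{[a+b]}{[k]}\qb{a-1}{k-1}\qb{b-1}{k-1},
\]
and with this polynomial they exhibit the CSP under rotation.
\end{lemma}

\begin{proof}
For each descent $i<a+b$, let $x$ and $y$ be the numbers of ones and zeros in
$w_1\dotsm w_i$, so that $i=x+y$. These numbers form sets
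$X\subseteq\{1,\dots,a\}$ and $Y\subseteq\{0,\dots,b-1\}$ of equal size. Every
such pair of sets comes from exactly one word, namely
$0^{y_1}1^{x_1}0^{y_2-y_1}1^{x_2-x_1}\dotsm$. The last position is a cyclic
descent exactly when $0\notin Y$ and $a\notin X$. By \eqref{eq:subsets}, the
words with $0\in Y$, those with $0\notin Y$ and $a\in X$, and the remaining
ones contribute
\[
q^{k^2}\qb{a}{k}\qb{b-1}{k-1}
+q^{k^2+a}\qb{a-1}{k-1}\qb{b-1}{k}
+q^{k(k-1)}\qb{a-1}{k-1}\qb{b-1}{k-1}.
\]
This is $W_k(a,b;q)$, because $q^k[a]+q^{k+a}[b-k]+[k]=[a+b]$.

A word is fixed by a rotation of order $m$ if and only if it consists of $m$
copies of one word. The number of fixed words is thus $W_{k/m}(a/m,b/m;1)$ if
$m$ divides $a$, $b$ and $k$, and zero otherwise. Now let $\xi$ have order $m$.
If $m\nmid k$, then $[a+b]/[k]$ vanishes at $\xi$. If $m\mid k$, this factor
becomes $(a+b)/k$, and by $q$-Lucas $\qb{a-1}{k-1}$ becomes
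$\binom{a/m-1}{k/m-1}$ if $m\mid a$ and zero otherwise. The same holds for $b$,
so $W_k(a,b;\xi)$ is the number of fixed words.
\end{proof}

\subsection{Matchings and tableaux}\label{sec:tableaux}

Let $\NCM(n)$ be the set of perfect matchings of the vertices $1,\dots,2n$ of a
regular polygon by non-crossing chords of its circumscribed circle. A chord
$\{i,i+1\}$ is a \emph{short edge}, and we put
\[
\Sh(M)\coloneqq\{1\le i\le 2n:\{i,i+1\}\in M\}.
\]
For $n\ge2$, the number of short edges is $|\Sh(M)|$.

Writing the smaller endpoints of the chords of $M$ in the top row and the larger
ones in the bottom row gives the standard bijection $M\mapsto T$ onto the
standard Young tableaux of shape $(n,n)$. It carries $\rot_{2n}$ to promotion
$\partial_{2n}$. (This is the definition of promotion in \cite{ALPU}; for the
agreement with jeu de taquin, see \cite{PPR}.) A number $i<2n$ is a descent of
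$T$ if it is in the top row and $i+1$ is in the bottom row, which means that
$\{i,i+1\}\in M$. The number $2n$ is by definition a cyclic descent of $T$ if
$1\in\Des(\partial_{2n}T)$, which means that $\{2n,1\}\in M$. Hence
\[
\cDes(T)=\Sh(M)\qquad\text{and}\qquad\maj(T)=\maj(\Sh(M)),
\]
and it is enough to prove Theorem~\ref{thm:main} for matchings.

\section{Non-crossing matchings and short edges}\label{sec:short}

\subsection{Marking a cell}

In this subsection, $M$ is a non-crossing perfect matching of any $2e$ points on
a circle, numbered clockwise. Its \emph{cells} are its $e$ chords and the $e+1$
regions between them. The cells are convex and partition the disc. For
$i\in\Sh(M)$, the \emph{cap} at $i$ is the region bounded by the chord
$\{i,i+1\}$ and the clockwise arc from $i$ to $i+1$.

\begin{lemma}\label{lem:center}
Let $M$ be fixed by a rotation $g$ of order $m$, and let $\xi$ be a root of
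unity of order $m$. If $g$ fixes $R$ regions and $E$ chords of $M$, then
\[
R-E=\xi^e\qquad\text{and}\qquad R-\xi E=1.
\]
\end{lemma}

\begin{proof}
If $m=1$, then $(R,E)=(e+1,e)$. Let $m>1$. A convex set fixed by a non-trivial
rotation contains the center of the disc, which is the average of any orbit. So
$g$ fixes the cell containing the center, and all other cells lie in orbits of
size $m$. If the central cell is a region, then $(R,E)=(1,0)$ and $m\mid e$. If
it is a chord, then $(R,E)=(0,1)$, $m=2$ and $e$ is odd.
\end{proof}

Now mark a cell $c$ of $M$. Every chord other than $c$ divides the circle into
two arcs, and we call the one on the side away from $c$ its \emph{far arc}.
Going clockwise, write $1$ where a far arc begins and $0$ where it ends. If $c$
is a chord, write $1$ at both of its endpoints. This defines a binary word
$w(M,c)$, in a way that commutes with rotations.

\begin{example}\label{ex:small}
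The matching $M=\{12,34\}$ has $\Sh(M)=\{1,3\}$ and five cells.
\[
\begin{array}{lccccc}
\toprule
c&\text{middle region}&\text{cap at }1&\text{chord }12&\text{cap at }3&\text{chord }34\\
\midrule
w(M,c)&1010&0110&1110&1001&1011\\
\cDes&\{1,3\}&\{3\}&\{3\}&\{1\}&\{1\}\\
\bottomrule
\end{array}
\]
\end{example}

\begin{lemma}\label{lem:brackets}
\leavevmode
\begin{enumerate}
\item[(i)] We have $i\in\cDes(w(M,c))$ if and only if $i\in\Sh(M)$ and $c$ is
neither the chord $\{i,i+1\}$ nor the cap at $i$.
\item[(ii)] The map $(M,c)\mapsto w(M,c)$ sends the matchings with a marked
region bijectively to $\BW(2e,e)$, and those with a marked chord bijectively to
$\BW(2e,e+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (i) says that a far arc runs from $i$ to $i+1$, and then
$w_iw_{i+1}=10$. Conversely, let $w_iw_{i+1}=10$, so that a far arc $A$ ends at
$i+1$. If $A$ began before $i$, then the chord at $i$ would have its far arc
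inside $A$. That arc would end at $i$, giving $w_i=0$. So $A$ begins at $i$.

For (ii) we use induction on $e$. The empty word and the word $11$ have one
preimage each. Any other word $w$ in question contains both letters, so it has a
cyclic descent $i$. By (i), every preimage contains the chord $\{i,i+1\}$, with
neither this chord nor its cap marked. Erasing the chord does not change the
other letters, and it identifies the preimages of $w$ with those of the word
obtained by deleting $w_i$ and $w_{i+1}$.
\end{proof}

\subsection{The cancellation}

\begin{proposition}\label{prop:key}
Let $n\ge2$, let $g\in\langle\rot_{2n}\rangle$, and let $\xi$ be a root of unity
of the same order as $g$. For every $S\subseteq\{1,\dots,2n\}$,
\begin{multline*}
\xi^n\,\bigl|\{M\in\NCM(n)^g:\Sh(M)=S\}\bigr|\\
=\bigl|\{w\in\BW(2n,n)^g:\cDes(w)=S\}\bigr|
-\bigl|\{w\in\BW(2n,n+1)^g:\cDes(w)=S\}\bigr|.
\end{multline*}
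\end{proposition}

\begin{proof}
By Lemma~\ref{lem:brackets}(ii), the right-hand side counts the pairs $(M,c)$
that are fixed by $g$ and satisfy $\cDes(w(M,c))=S$, with sign $+$ if $c$ is a
region and $-$ if $c$ is a chord. By Lemma~\ref{lem:brackets}(i), we have
$\cDes(w(M,c))=\Sh(M)$ unless $c$ is a short edge or a cap.

Since $n\ge2$, each short edge $\{i,i+1\}$ has exactly one cap. These two cells
have opposite signs, they give the same set $\Sh(M)\setminus\{i\}$, and $g$
fixes either both or neither. So they cancel, whether we select the pairs by
$\cDes(w(M,c))=S$ or by $\Sh(M)=S$. We may therefore use the second condition.
Then each $M\in\NCM(n)^g$ with $\Sh(M)=S$ contributes $R-E=\xi^n$, by
Lemma~\ref{lem:center}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that
\begin{equation}\label{eq:difference}
W_k(n,n;q)-W_k(n+1,n-1;q)=q^n\,\Syt(n,k;q).
\end{equation}
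All terms vanish for $k>n$. For $2\le k\le n$, the left-hand side is
\[
q^{k(k-1)}\frac{[2n]}{[k]}\qb{n}{k-1}\qb{n-2}{k-2}\cdot
\frac{[n-k+1][n-1]-[n][n-k]}{[n][k-1]}.
\]
The last numerator equals $q^{n-k}[k-1]$. Since $[2n]/[n]=1+q^n$ and
$\qb{n}{k-1}/[k]=\qb{n+1}{k}/[n+1]$, we obtain \eqref{eq:difference}.

(a) Take $g=1$ in Proposition~\ref{prop:key}, multiply by $q^{\maj(S)}$ and sum
over all $S$ of size $k$. Lemma~\ref{lem:words} and \eqref{eq:difference} give
\[
\sum_{M\in\NCM_{\mathrm{sh}}(n,k)}q^{\maj(\Sh(M))}=q^n\,\Syt(n,k;q).
\]
As $\Syt(n,k;q)$ has no pole at $q=0$, it lies in $\mathbb N[q]$.

(b) For $k=1$, the left-hand side of \eqref{eq:difference} is $[2n]-[2n]=0$.
Summing it over $k\ge1$ and using MacMahon's formula, we get
\[
q^n\sum_{k\ge2}\Syt(n,k;q)=\qb{2n}{n}-\qb{2n}{n+1}=q^n\,\Cat(n;q).
\]

(c) Take any $g$ in Proposition~\ref{prop:key} and sum over all $S$ of size $k$.
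Lemma~\ref{lem:words} and \eqref{eq:difference} give
\[
\xi^n\,\bigl|\NCM_{\mathrm{sh}}(n,k)^g\bigr|
=W_k(n,n;\xi)-W_k(n+1,n-1;\xi)=\xi^n\,\Syt(n,k;\xi).\qedhere
\]
\end{proof}

\section{Non-crossing (1,2)-configurations and twisted rotation}\label{sec:twist}

A \emph{non-crossing $(1,2)$-configuration} on a regular $n$-gon consists of a
non-crossing matching of some of the vertices, together with loops at some of
the unmatched vertices. Following \cite{ALPU}, we denote the set of these by
$\NCC(n+1)$. In $\NCC^B(n+1)$, one of the chords may in addition be marked. The
map $\twist_{2n}$ first adds or removes the loop at vertex $1$, if that vertex
is unmatched, and then rotates by $2\pi/n$.

The first and third triples below are Theorems~4 and~5 of \cite{ALPU}. The
second supplies the polynomial asked for in a remark in \cite[\S6.3]{ALPU}.

\begin{theorem}
For $n\ge1$, the CSP holds for
\begin{gather*}
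\Bigl(\NCC(n+1),\langle\twist_{2n}\rangle,\qb{2n}{n}-q^2\qb{2n}{n-2}\Bigr),\\
\Bigl(\NCC^B(n+1),\langle\twist_{2n}\rangle,\qb{2n}{n}+(1-q^2)\qb{2n}{n-2}\Bigr),\\
\Bigl(\NCC^B(n+1),\langle\twist_{2n}^2\rangle,\qb{2n}{n}\Bigr).
\end{gather*}
\end{theorem}

\begin{proof}
Mark a cell $c$ of the matching $M$ underlying a configuration. Give each
matched vertex the pair $11$ or $00$, according to its letter in $w(M,c)$. Give
the pair $10$ to each vertex with a loop and $01$ to each remaining vertex. For
$1\le i\le n$, put the pair of vertex $i+1\pmod n$ in positions $i$ and $i+n$ of
a word. By Lemma~\ref{lem:brackets}(ii), this identifies the configurations with
a marked region with $\BW(2n,n)$, and those with a marked chord with
$\BW(2n,n+2)$. Rotating the word by one step passes each pair to the next vertex
and reverses the pair of vertex $1$. This is exactly $\twist_{2n}$.

Let $g=\twist_{2n}^d$, and let $\xi$ be a root of unity of order
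$m=2n/\gcd(2n,d)$. The number of fixed words in $\BW(2n,a)$ is
$\binom{2n/m}{a/m}$ if $m\mid a$ and zero otherwise, which by $q$-Lucas is
$\qb{2n}{a}$ at $\xi$. On chords, $g$ acts as a rotation of the same order as
$\xi^2$. Lemma~\ref{lem:center} thus gives $R-\xi^2E=1$ for each fixed
configuration, and summing over them proves the first claim. Adding the fixed
configurations with a marked chord proves the second. Finally, if $d$ is even,
then $m\mid n$. In that case $\qb{2n}{n-2}$ vanishes at $\xi$ unless $m\mid2$,
and then $1-\xi^2=0$. So the third claim follows from the second.
\end{proof}

\section{Triangulations with \texorpdfstring{$k$}{k} ears}\label{sec:ears}

An \emph{ear} of a triangulation of a regular $n$-gon is a triangle on three
consecutive vertices, and the middle vertex is its \emph{tip}. The set
$\TRI_{\mathrm{ear}}(n,k)$ of triangulations with $k$ ears was enumerated by
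Hurtado and Noy \cite{HN}. For $2\le k\le n/2$, put
\begin{gather*}
\Tri(n,k;q)\coloneqq q^{k(k-2)}\frac{[n]}{[k]}\qb{n-4}{2k-4}\Cat(k-2;q)\,H(q),\\
H(q)\coloneqq\sum_{j}q^{j(n-2)}\qb{n-2k}{j}.
\end{gather*}
We use two known results. One is the $q$-Vandermonde identity
\[
\sum_jq^{j(a-c+j)}\qb{a}{c-j}\qb{b}{j}=\qb{a+b}{c}.
\]
The other is that rotation of all triangulations of a $k$-gon exhibits the CSP
with $\Cat(k-2;q)$, see \cite[Thm.~7.1]{RSW}. For $k=2$, the only triangulation
is a single edge.

\begin{theorem}[{\cite[Thm.~6]{ALPU}}]
For $n\ge4$ we have $\sum_k\Tri(n,k;q)=\Cat(n-2;q)$, and each triple
$\bigl(\TRI_{\mathrm{ear}}(n,k),\langle\rot_n\rangle,\Tri(n,k;q)\bigr)$ exhibits
the CSP.
\end{theorem}

\begin{proof}
\emph{The sum.} Put $p=n-2$ and $s=k-2+j$. The term of index $j$ in
$\Tri(n,k;q)$ is
\[
\frac{[p+2]}{[p][p-1]}\,q^{s(s+2)}\qb{p}{s}\cdot
q^{j(p-2s-2+j)}\qb{p-s}{s+2-j}\qb{s}{j}.
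\]
We apply $q$-Vandermonde first to the sum over $j$, much as in
\cite[\S5.2]{ALPU}, and then to the sum over $s$. This gives
\[
\frac{[p+2]}{[p][p-1]}\sum_sq^{s(s+2)}\qb{p}{s}\qb{p}{s+2}
=\frac{[p+2]}{[p][p-1]}\qb{2p}{p-2}=\Cat(p;q).
\]

\emph{Polynomiality.} The only possible poles of $\Tri(n,k;q)$ are simple ones,
at roots of unity $\xi$ whose order $m$ divides $k$ but not $n$. If $m\ge4$,
then $\Cat(k-2;\xi)=0$, since no triangulation has this symmetry. If $m=3$, then
$\qb{n-4}{2k-4}$ vanishes at $\xi$ by $q$-Lucas. If $m=2$, then the terms $j$
and $n-2k-j$ of $H(-1)$ cancel. So there are no poles.

\emph{Fixed points.} Let $g$ and $\xi$ have order $m\mid n$. The tips of a fixed
triangulation form orbits of size $m$. So if $m\nmid k$, there are no fixed
points, and $[n]/[k]$ vanishes at $\xi$. Let $m\mid k$ and $t=(n-2k)/m$. By
$q$-Lucas,
\begin{equation}\label{eq:ears}
\Tri(n,k;\xi)=\frac nk\cdot\Cat(k-2;\xi)\cdot
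2^t\binom{\lfloor(n-4)/m\rfloor}{t}.
\end{equation}
By double counting, the number of fixed triangulations is $n/k$ times the number
of those with a tip at vertex $1$.

The dual plane tree of such a triangulation has $k$ leaves, one of them
distinguished, and hence $k-2$ nodes of degree three and $n-2k$ nodes of degree
two. A node of degree two is a triangle with one boundary edge, and we record on
which side of the tree that edge lies. This is a bijection onto all trees
decorated in this way, and it preserves rotational symmetries. Suppressing the
nodes of degree two leaves a tree with $2k-3$ edges, the \emph{core}. Cores
correspond to triangulations of a $k$-gon, with the leaves as its sides. Hence
$\Cat(k-2;\xi)$ cores have a symmetry of order $m$.

The edges of such a core form $\lceil(2k-3)/m\rceil$ orbits. All have size $m$,
except for the central edge when $m=2$, whose two halves are exchanged. That
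edge must receive an even number of nodes, as $n-2k$ is then even. A symmetric
decoration therefore amounts to distributing $t$ nodes over one edge or
half-edge from each orbit, and choosing a side for each node. Since
$t+\lceil(2k-3)/m\rceil-1=\lfloor(n-4)/m\rfloor$, this can be done in
$2^t\binom{\lfloor(n-4)/m\rfloor}{t}$ ways, in agreement with \eqref{eq:ears}.
\end{proof}

\begin{thebibliography}{ALPU20}

\bibitem[AS18]{AS}
C.~Ahlbach and J.~P.~Swanson,
\emph{Refined cyclic sieving on words for the major index statistic},
European J. Combin. \textbf{73} (2018), 37--60.

\bibitem[ALPU20]{ALPU}
P.~Alexandersson, S.~Linusson, S.~Potka and J.~Uhlin,
\emph{Refined Catalan and Narayana cyclic sieving},
arXiv:2010.11157 (2020).

\bibitem[BK25]{BK}
M.~Bousquet-M\'elou and C.~Krattenthaler,
\emph{Cyclic sieving phenomena for trees and tree-rooted maps},
arXiv:2512.18656 (2025).

\bibitem[GK76]{GK}
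C.~Greene and D.~J.~Kleitman,
\emph{Strong versions of Sperner's theorem},
J. Combin. Theory Ser. A \textbf{20} (1976), 80--88.

\bibitem[HN96]{HN}
F.~Hurtado and M.~Noy,
\emph{Ears of triangulations and Catalan numbers},
Discrete Math. \textbf{149} (1996), 319--324.

\bibitem[Kra97]{Kratt}
C.~Krattenthaler,
\emph{The enumeration of lattice paths with respect to their number of turns},
in Advances in Combinatorial Methods and Applications to Probability and
Statistics, Birkh\"auser, 1997, 29--58.

\bibitem[Ott48]{Otter}
R.~Otter,
\emph{The number of trees},
Ann. of Math. (2) \textbf{49} (1948), 583--599.

\bibitem[PPR09]{PPR}
T.~K.~Petersen, P.~Pylyavskyy and B.~Rhoades,
\emph{Promotion and cyclic sieving via webs},
J. Algebraic Combin. \textbf{30} (2009), 19--41.

\bibitem[RSW04]{RSW}
V.~Reiner, D.~Stanton and D.~White,
\emph{The cyclic sieving phenomenon},
J. Combin. Theory Ser. A \textbf{108} (2004), 17--50.

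\bibitem[Rho10]{Rhoades}
B.~Rhoades,
\emph{Cyclic sieving, promotion, and representation theory},
J. Combin. Theory Ser. A \textbf{117} (2010), 38--76.

\bibitem[Sag92]{Sagan}
B.~E.~Sagan,
\emph{Congruence properties of $q$-analogs},
Adv. Math. \textbf{95} (1992), 127--143.

\end{thebibliography}

\end{document}
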